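\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\LC}{\mathbb{L}(\mathbb{C})}
\newcommand{\LR}{\mathbb{L}(\mathbb{R})}
\newcommand{\K}{\mathrm{K}}
\newcommand{\KO}{\mathrm{KO}}
\newcommand{\ku}{\mathrm{ku}}
\newcommand{\MSO}{\mathrm{MSO}}
\newcommand{\BSO}{\mathrm{BSO}}
\newcommand{\MWITT}{\mathrm{MWITT}}
\newcommand{\Witt}{\mathrm{Witt}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\hf}{\tfrac12}
\newcommand{\fl}[1]{\lfloor #1/2\rfloor}
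\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\im}{im}

\begin{document}

\title[The Signature Operator and the Integral L-Orientation]
{The Signature Operator and the Integral L-Homology Orientation of
Manifolds and Witt Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The signature operator of a closed oriented $n$-manifold has a class in
connective K-homology. We prove, without inverting $2$, that the ring map
from connective K-theory to L-theory sends this class to $2^{\fl n}$ times
Ranicki's orientation. This solves a problem of Land, Nikolaus and
Schlichting. The identity already holds for Thom classes, and hence for
bundle transfers. It extends to all closed piecewise linear Witt spaces.
As an application, if a group has a finite $d$-dimensional classifying space
and an injective analytic assembly map, then $2^{\lceil d/2\rceil}$
annihilates the kernel of its L-theoretic assembly map over the reals.
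\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $M$ be a closed oriented smooth manifold of dimension $n$. The signature
of $M$ can be refined to a generalized homology class in two ways. Elliptic
theory provides the class $[D_M]\in\K_n(M)$ of the signature operator in
complex K-homology. Algebraic surgery provides Ranicki's orientation $[M]_\LL$
in L-homology \cite{ranicki}. These classes underlie the analytic and the
topological approach to the Novikov conjecture, respectively. Away from $2$,
both are forms of Sullivan's $\KO[\hf]$-orientation \cite{sullivan}. At $2$
they are of a different nature. There, L-homology is a sum of ordinary
homology theories, K-homology is not, and $[D_M]$ fails to be an orientation
as soon as $n\geq2$.

Land and Nikolaus \cite{ln} constructed an integral morphism of ring spectra
\[ \tau:\ku\longrightarrow\LC \]
from \emph{connective} complex K-theory to the L-theory of $\CC$. As $M$ has
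dimension $n$, the groups $\ku_n(M)$ and $\K_n(M)$ agree, so that $\tau$ can be
applied to $[D_M]$. Land, Nikolaus and Schlichting proved in
\cite[Prop.~8.3]{lns} that $\tau_*[D_M]$ equals $2^{\fl n}[M]_\LL$ modulo
$2$-power torsion. In \cite[Problem~8.4]{lns} they ask whether the equality
holds integrally. We show that it does (Theorem \ref{thm.smooth}):

\begin{thm*}
Every closed oriented smooth $n$-manifold $M$ satisfies
\[ \tau_*[D_M]=2^{\fl n}\,[M]_\LL\in\LC_n(M). \]
\end{thm*}

We derive this from an identity on the Thom spectra of arbitrary oriented
vector bundles (Theorem \ref{thm.thom}). That identity also compares the K-
and L-theoretic transfers of smooth fiber bundles (Corollary
\ref{cor.transfer}).

Both classes exist for the singular spaces that Siegel \cite{siegel} called
Witt spaces. Examples are oriented PL manifolds and complex algebraic varieties
of pure dimension. For a closed PL Witt space $X$, the class $[D_X]$ comes from
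Cheeger's $L^2$ theory \cite{cheeger80}, \cite{cheeger83}, see Moscovici and Wu
\cite{mw}. The class $[X]_\LL$ was constructed by Banagl, Laures and McClure
\cite{blm}. Our second main result is Theorem \ref{thm.witt}:

\begin{thm*}
Every closed $n$-dimensional PL Witt space $X$ satisfies
\[ \tau_*[D_X]=2^{\fl n}\,[X]_\LL\in\LC_n(X). \]
\end{thm*}

The closest earlier result for singular spaces is due to Albin, Banagl and
Piazza \cite{abp}. Working with smoothly stratified Witt spaces and the
operator of \cite{almp}, they identify the normalized signature class with the
Siegel-Sullivan orientation, up to an Adams operation, after inverting $2$. At
the prime $2$, Rosenberg and Weinberger \cite{rw} showed that the signature
class of a manifold can be expressed through ordinary homology classes. Their
theorem, like the transformations of Higson and Roe \cite{hrsurgery}, passes
from topology to analysis. The identities above pass in the opposite direction
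and recover $2$-primary L-theoretic information from the operator.

This has a consequence for assembly maps. It is known that injectivity of the
analytic assembly map forces the kernel of the L-theoretic one to be
$2$-power torsion \cite{rosenberg}, \cite{ln}. We bound this torsion in terms
of the dimension alone (Theorem \ref{thm.assembly}):

\begin{thm*}
Let $\pi$ be a group with a finite $d$-dimensional classifying space such that
$\K_*(B\pi)\to\K_*(C^*_r\pi)$ is injective. Then $2^{\lceil d/2\rceil}$
annihilates the kernel of $\LR_*(B\pi)\to L_*(\R\pi)$, and
$2^{\lceil d/2\rceil+3}$ annihilates the kernel of the assembly map for the
quadratic L-groups of $\Z\pi$.
\end{thm*}

The method starts from Banagl's treatment \cite{banagl} of the Siegel-Sullivan
orientation. He regards the orientation as a morphism of ring spectra from Witt
bordism to L-theory and relates it to K-theory through the multiplicative map of
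Land and Nikolaus. He identifies it on the universal Thom spectrum by its
character, and then uses multiplicativity to pass from manifolds to Witt
spaces. All of this takes place away from $2$. We follow the same plan and
supply two arguments at $2$.

For vector bundles, we use that an integral characteristic class is determined
by its rational and mod $2$ reductions, a device familiar from Morgan and
Sullivan \cite{ms}. The mod $2$ reduction is accessible because the cohomology
of $\ku$ is cyclic over the Steenrod algebra. For Witt spaces there is no
tangent bundle, and Witt bordism contains a large amount of $2$-torsion that
does not come from manifolds. This torsion has exponent $4$ and is carried by
subcomplexes of codimension $4$. Its signature classes are therefore products of
a $4$-torsion class with the square of the Bott element, and $\tau$ sends
that square to a multiple of $4$. Topological manifolds without a PL structure
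are not treated here.

Section \ref{sec.spectra} assembles the facts on $\ku$ and $\LC$ that we need.
The identity of Thom classes is proved in Section \ref{sec.thom} and applied
to manifolds and fiber bundles in Section \ref{sec.smooth}. Section
\ref{sec.analysis} establishes the integral properties of the signature class
of a Witt space, and Section \ref{sec.witt} contains the comparison in the
singular case. Assembly maps are discussed in Section \ref{sec.assembly}.

\section{Connective K-Theory and L-Theory at the Prime $2$}
\label{sec.spectra}

We write $\pi_*(\K)=\Z[\beta^{\pm1}]$ and $\pi_*(\ku)=\Z[\beta]$, where $\beta$
is the Bott element. On finite complexes, we identify analytic and topological
K-homology. Let $\LL(R)$ be the $4$-periodic symmetric L-spectrum of a ring
$R$ with involution, where $\CC$ carries complex conjugation. Then
\[ \pi_*\LR=\Z[x^{\pm1}],\qquad \pi_*\LC=\Z[b^{\pm1}]. \]
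Here $x$ is the element of degree $4$ and signature $1$, the element $b$ has
degree $2$, and the ring morphism $\LR\to\LC$ sends $x$ to $b^2$. The ring
morphism $\tau:\ku\to\LC$ satisfies
\begin{equation}\label{equ.taubeta}
\tau_*(\beta)=2b,
\end{equation}
see \cite[Lemma 4.9]{ln} and \cite[Section 2]{banagl}.

A \emph{Witt space} is an oriented PL pseudomanifold whose even-dimensional
links have no middle-perversity rational intersection homology in the middle
degree. Witt bordism $\Omega^\Witt_*(-)$ is represented by a ring spectrum
$\MWITT$. By \cite{blm}, see also \cite[Section 5]{banagl}, there are morphisms
of ring spectra
\[ \MSO\longrightarrow\MWITT\longrightarrow\LL(\Q)\longrightarrow\LR
   \longrightarrow\LC \]
which restrict to Ranicki's orientation on $\MSO$. We write $\sigma$ for the
composites from either bordism spectrum to $\LC$. For a closed
$n$-dimensional Witt space $X$, put
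\[ [X]_\LL=\sigma_*[\id_X]\in\LC_n(X). \]
On $\pi_{4k}$, the map to $\LR$ is the signature times $x^k$. In particular,
$\sigma_*[\CC P^2]=b^2$.

\begin{lemma}\label{lem.connective}
Let $Y$ be a finite complex. The map $\ku_n(Y)\to\K_n(Y)$ is injective if
$\dim Y\leq n+2$, and bijective if $\dim Y\leq n+1$.
\end{lemma}
\begin{proof}
The cofiber $C$ of $\ku\to\K$ has homotopy only in degrees $\leq-2$. Hence
$C_i(Y)=0$ for $i>\dim Y-2$. Both claims follow from the exact sequence
\[ C_{n+1}(Y)\to\ku_n(Y)\to\K_n(Y)\to C_n(Y). \qedhere \]
\end{proof}

We shall repeatedly use the following standard fact, see \cite{tw}: \emph{the
localization at $2$ of an $\MSO$-module spectrum is a wedge of Eilenberg-MacLane
spectra.} It applies to all five spectra in the sequence of ring morphisms
above. Fix such a decomposition of $\LC_{(2)}$, and let
\[ \ell_i:\LC\longrightarrow\Sigma^{2i}H\Z_{(2)},\qquad i\in\Z, \]
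be its components. For a finite spectrum $Z$, they induce an isomorphism
\begin{equation}\label{equ.split}
\LC^0(Z)\otimes\Z_{(2)}\cong\bigoplus_i H^{2i}(Z;\Z_{(2)}).
\end{equation}
The decomposition is not required to be multiplicative.

\begin{lemma}\label{lem.modtwo}
Suppose that $z\in\ku^0(Z)$ maps to zero in $H^0(Z;\Z/2)$ under the canonical
morphism $\iota:\ku\to H\Z/2$. Then the mod $2$ reduction of $\ell_i(\tau_*z)$
vanishes for every $i$.
\end{lemma}
\begin{proof}
By Adams \cite[Part III, \S16]{adams}, $H^*(\ku;\Z/2)$ is generated by $\iota$ as
a module over the Steenrod algebra. The mod $2$ reduction of $\ell_i\circ\tau$
is thus of the form $\theta_i\iota$ for a stable operation $\theta_i$. Its value
on $z$ is $\theta_i(\iota_*z)=0$.
\end{proof}

\section{The Signature Symbol and Ranicki's Thom Class}
\label{sec.thom}

Let $V$ be an oriented Euclidean vector bundle of rank $n$ over a finite
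complex $B$, and put $m=\fl n$. We denote by $B^{n-V}$ the Thom spectrum of the
virtual bundle $\R^n-V$. It is finite and connective, and it has an integral
Thom class $u\in H^0(B^{n-V};\Z)$. Applying $\sigma$ to the Thom class in
oriented cobordism gives Ranicki's Thom class
\[ u_\LL(-V)\in\LC^0(B^{n-V}). \]
Write the total rational Pontrjagin class of $V$ formally as
$\prod_{j=1}^m(1+y_j^2)$, and identify the rationalization of $\LC$ with
$H\Q[b^{\pm1}]$. Rationally, Ranicki's Thom class of a bundle is the ordinary
Thom class times the inverse Hirzebruch $L$-class (\cite[Remark 16.2]{ranicki},
\cite[Section 3]{banagl}). For $-V$, this reads
\begin{equation}\label{equ.ratL}
u_\LL(-V)_\Q=u\cup\prod_{j=1}^m\frac{by_j}{\tanh(by_j)}.
\end{equation}

We turn to K-theory. A vector $v\in V$ acts on $\Lambda^*V\otimes\CC$ by
$c(v)=v\wedge-(v\wedge)^*$. For an oriented orthonormal frame, set
\[ \Gamma=i^{\lceil n/2\rceil}c(e_1)\cdots c(e_n). \]
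This is a self-adjoint involution. It anticommutes with $c(v)$ if $n$ is even
and commutes with $c(v)$ if $n$ is odd. The \emph{signature symbol} is $ic(v)$,
graded by $\Gamma$ for even $n$ and restricted to the subbundle $\{\Gamma=1\}$
for odd $n$. It defines a class of parity $n$ in the K-theory of the Thom space
of $V$. The Thom isomorphism of $V\otimes\CC\cong V\oplus V$ and Bott
periodicity turn this class into an element
\[ S(V)\in\K^0(B^{n-V})=\ku^0(B^{n-V}), \]
natural under pullback. The two groups agree because $B^{n-V}$ is connective.

On a fiber, the symbol is a sum of $2^m$ copies of an irreducible Clifford
module, so it has degree $\pm2^m$. The identifications just made involve a sign
depending only on $n$, which we fix so that the degree is $+2^m$. Thus
\begin{equation}\label{equ.degree}
S(V)\longmapsto 2^mu\quad\text{under }\ku\to H\Z.
\end{equation}
The Chern character, with values in $H\Q[\beta]$-cohomology, is
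\begin{equation}\label{equ.ratK}
\ch S(V)=u\cup\prod_{j=1}^m\frac{\beta y_j}{\tanh(\beta y_j/2)}.
\end{equation}
For even $n$, this is the calculation of Atiyah and Singer \cite[\S6]{as}. The
odd case follows from it. Indeed, for $V'$ of rank $2m$ the symbol of
$V'\oplus\R$ is the suspension of the symbol of $V'$, and
$H^*(\BSO(2m+1);\Q)$ injects into $H^*(\BSO(2m);\Q)$.

In \cite{banagl}, orientations are identified away from $2$ by their
characters. The next lemma is the integral substitute for that step.

\begin{lemma}\label{lem.detect}
Fix $n$. Suppose that a class $\delta(V)\in\LC^0(B^{n-V})$ is assigned, naturally
under pullback, to every oriented rank $n$ bundle $V$ over a finite complex $B$.
Assume that all $\delta(V)$ vanish rationally and that all $\ell_i\delta(V)$
vanish mod $2$. Then $\delta(V)=0$ for all $V$.
\end{lemma}
\begin{proof}
Give $\BSO(n)$ a CW structure with finite skeleta. A given bundle $V$ over $B$
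is pulled back from the universal bundle $\gamma$ over the $N$-skeleton $B'$,
for some $N>\dim B$. Recall that all torsion in $H^*(\BSO(n);\Z)$ has order $2$
\cite{brown}.

Since there is no odd torsion, and since the top homology group of a skeleton is
free, $H^*(B';\Z[\hf])$ is torsion free. Thus the Atiyah-Hirzebruch spectral
sequence for the $\LC[\hf]$-cohomology of $(B')^{n-\gamma}$ has a torsion free
$E_2$-term. Its differentials vanish rationally. So it collapses, and its
abutment is torsion free. Therefore $\delta(\gamma)$, and with it $\delta(V)$,
vanishes after inverting $2$.

For $2i\leq\dim B$, the Thom isomorphism identifies $\ell_i\delta(\gamma)$ with
an element of
\[ H^{2i}(B';\Z_{(2)})=H^{2i}(\BSO(n);\Z_{(2)}). \]
By assumption this element is torsion and of the form $2w$. Then $w$ is torsion
as well, whence $2w=0$. It follows that $\ell_i\delta(V)=0$. For $2i>\dim B$ the
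same holds for dimensional reasons. By \eqref{equ.split}, $\delta(V)$ vanishes
at $2$. An element of an abelian group that vanishes both at $2$ and away from
$2$ is zero.
\end{proof}

\begin{thm}\label{thm.thom}
For every oriented vector bundle $V$ of rank $n$ over a finite complex $B$,
\[ \tau_*S(V)=2^{\fl n}\,u_\LL(-V)\in\LC^0(B^{n-V}). \]
\end{thm}
\begin{proof}
Set $\delta(V)=\tau_*S(V)-2^mu_\LL(-V)$. If $n\leq1$, then $V$ is pulled back
from a point, where both terms are equal to $1$. Let $n\geq2$. We check the
hypotheses of Lemma \ref{lem.detect}.

A morphism of rational spectra is determined by its effect on homotopy groups.
By \eqref{equ.taubeta} and the multiplicativity of $\tau$, the rationalization of
$\tau$ is therefore the substitution $\beta\mapsto2b$. Equations
\eqref{equ.ratK} and \eqref{equ.ratL} yield
\[ (\tau_*S(V))_\Q=u\cup\prod_{j=1}^m\frac{2by_j}{\tanh(by_j)}
   =2^m\,u_\LL(-V)_\Q. \]
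So $\delta(V)$ vanishes rationally.

Since $m\geq1$, the image of $S(V)$ in $H^0(B^{n-V};\Z/2)$ is zero by
\eqref{equ.degree}. By Lemma \ref{lem.modtwo}, every $\ell_i\tau_*S(V)$ vanishes
mod $2$. So does $\ell_i(2^mu_\LL(-V))=2^m\ell_iu_\LL(-V)$.
\end{proof}

\section{The Integral Comparison for Manifolds and Fiber Bundles}
\label{sec.smooth}

Let $M$ be a closed oriented Riemannian $n$-manifold. The \emph{signature
operator} is $D=d+d^*$ on complex-valued forms, graded by $\Gamma$ if $n$ is
even and restricted to $\{\Gamma=1\}$ if $n$ is odd. We move its class from
$\K_0(M)$ or $\K_1(M)$ to degree $n$ by multiplying with $\pm\beta^m$. The sign
depends only on $n$ and is chosen so that the local degree is $+2^m$. Lemma
\ref{lem.connective} then gives
\[ [D_M]\in\K_n(M)=\ku_n(M). \]
This is the class considered in \cite[Section 8]{lns}.

\begin{thm}\label{thm.smooth}
Every closed oriented smooth $n$-manifold $M$ satisfies
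\[ \tau_*[D_M]=2^{\fl n}\,[M]_\LL\in\LC_n(M). \]
\end{thm}
\begin{proof}
Atiyah duality is an isomorphism $E^0(M^{n-TM})\cong E_n(M)$, natural in the
spectrum $E$. For $E=\MSO$ it sends the Thom class to $[\id_M]$, by the
Pontrjagin-Thom construction. Hence for $E=\LC$ it sends $u_\LL(-TM)$ to
$[M]_\LL$. The index theorem in Kasparov's form \cite{kasparov75},
\cite{kasparov16} states that the K-homology class of an elliptic operator is
dual to its symbol class. Hence for $E=\K$, and thus for $E=\ku$, duality
sends $S(TM)$ to $[D_M]$. Now apply Theorem \ref{thm.thom} to $V=TM$.
\end{proof}

\begin{remark}
Let $M$ be a lens space of dimension $2m+1\geq3$ with fundamental group
$\Z/2^r$, where $r>m$, and let $f:M\to B\Z/2^r$ classify its universal cover.
The group $\LC_{2m+1}(B\Z/2^r)$ is a sum of copies of $\Z/2^r$, so an identity
modulo $2$-power torsion says nothing there. The class $f_*[M]_\LL$ has order
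$2^r$, because its component $\ell_0$ is a unit multiple of the generator
$f_*[M]$. Theorem \ref{thm.smooth} shows that $\tau_*f_*[D_M]$ has order exactly
$2^{r-m}$.
\end{remark}

Let $p:X\to B$ be a bundle of closed smooth $d$-manifolds over a finite
complex, with oriented vertical tangent bundle $V$. There is a Pontrjagin-Thom
map $\Sigma^dB_+\to X^{d-V}$. For a ring spectrum $E$, follow the induced map in
$E$-homology by the cap product with a class in $E^0(X^{d-V})$. The result is a
transfer $E_j(B)\to E_{j+d}(X)$. The class $S(V)$ yields the transfer $p^!_\ku$
associated to the vertical signature symbol. The class $u_\LL(-V)$ yields the
L-homology transfer $p^!_\LL$, as in \cite[Section 7]{banagl}.

\begin{cor}\label{cor.transfer}
The two transfers are related by
\[ \tau_*\circ p^!_\ku=2^{\fl d}\,p^!_\LL\circ\tau_*:
   \ku_j(B)\longrightarrow\LC_{j+d}(X). \]
\end{cor}
\begin{proof}
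The transformation $\tau_*$ commutes with the Pontrjagin-Thom map by
naturality, and it respects cap products because $\tau$ is a ring morphism. The
claim follows from Theorem \ref{thm.thom}.
\end{proof}

\section{The Signature Class of a Witt Space}
\label{sec.analysis}

We need two properties of the signature class of a Witt space: bordism
invariance, and a formula for products with $\CC P^2$. For manifolds, both are
in \cite{rw}. For stratified spaces they are often stated after inverting $2$.
Since we cannot afford to lose a factor of $2$, we give proofs. They adapt
standard arguments of Hilsum \cite{hilsum} and Higson \cite{higson}.

Let $X$ be a closed triangulated Witt space of dimension $n$ with a piecewise
flat metric. The complement $X^\circ$ of the $(n-2)$-skeleton is an oriented flat
manifold. Let $H(X)$ be the space of complex-valued $L^2$ forms on $X^\circ$.
The only deep analytic input is the following.

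\begin{thm}[Cheeger \cite{cheeger80}, \cite{cheeger83}; see also \cite{mw}]
\label{thm.cheeger}
The minimal and the maximal closed extension of the exterior derivative on $H(X)$
coincide. If $d$ denotes this extension, then the self-adjoint operator
$D=d+d^*$ has compact resolvent.
\end{thm}

Call a measurable Riemannian metric on $X^\circ$ \emph{admissible} if it is
uniformly equivalent to a piecewise flat one. The topological vector space
$H(X)$ and the operator $d$ are bi-Lipschitz invariants of $X^\circ$, so they do
not depend on the admissible metric. They are also unchanged by subdivision,
since the old operator $d$ lies between the new minimal and maximal extensions.

For every admissible metric, the equality of the two extensions gives
$d^*=(-1)^{n+1}\Gamma d\Gamma$. A Lipschitz function $f$ preserves the domain of
$d$ and commutes with $\Gamma$. It thus preserves the domain of $D$, and
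$[D,f]=c(df)$ is bounded. We grade $D$ by $\Gamma$, or restrict it to
$\{\Gamma=1\}$, as in the smooth case. When its resolvent is compact, $D$ then
defines by \cite{bj} a class
\[ [D_X]\in\K_n(X)=\ku_n(X), \]
represented by the bounded transform $F=D(1+D^2)^{-1/2}$.

\begin{lemma}\label{lem.metric}
The operator $D$ has compact resolvent for every admissible metric, and $[D_X]$
does not depend on the metric. If $X$ is a smooth manifold, then $[D_X]$ is the
class of Section \ref{sec.smooth}.
\end{lemma}
\begin{proof}
Join a piecewise flat metric $g_0$ to an admissible metric $g_1$ by the linear
path $g_t$. The inner products on $H(X)$ vary continuously in norm. So do the
orthogonal projections $p_t$ and $q_t$ onto the fixed closed subspaces $\im d$
and $\ker d$. The projection $h_t=q_t-p_t$ has finite rank.

Let $G_t$ be the operator that vanishes on $(\im d)^\perp$ and inverts $d$ on
$\im d$, with values in $(\ker d)^\perp$. Then $G_0$ is compact by Theorem
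\ref{thm.cheeger}, and
\[ G_t=(1-q_t)G_0\,p_t,\qquad (D_t+h_t)^{-1}=G_t+G_t^*+h_t, \]
where adjoints are taken with respect to $g_t$. Hence the resolvents of $D_t$
are compact and norm continuous in $t$. The involutions $\Gamma_t$ and the
commutators $[D_t,f]$ are norm continuous as well. The family is thus a homotopy
of unbounded Kasparov modules.

A smooth metric on a smooth manifold is admissible with respect to a smooth
triangulation. The usual closure of the exterior derivative lies between the
two extensions on $X^\circ$, so it equals $d$.
\end{proof}

Let $\varepsilon$ be the parity operator, equal to $(-1)^k$ on $k$-forms. It
anticommutes with $D$. If $n$ is even, then $\varepsilon$ commutes with
$\Gamma$, and the involution $\varepsilon\Gamma$ commutes with $D$. The
restriction of $D$ to $\{\varepsilon\Gamma=1\}$, graded by $\Gamma$, then
defines a class $e(X)\in\K_n(X)$. If $n$ is odd, we set $e(X)=[D_X]$. Using this
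half of the operator in even dimensions will avoid the factor $2$ in the usual
boundary formula.

\begin{lemma}\label{lem.local}
Let $X$ and $X'$ be closed Witt spaces that contain a common open subset $U$,
with the same PL structure, orientation and admissible metric. Then $e(X)$ and
$e(X')$ have the same restriction to the K-homology of $C_0(U)$.
\end{lemma}
\begin{proof}
Let $f$ be a Lipschitz function with compact support in $U$, viewed as an
operator $H(X)\to H(X')$. Since $d$ is the maximal extension, $f$ carries the
domain of $D$ into that of $D'$, and $D'f-fD$ is bounded. The argument of
\cite{bj}, applied to $D\oplus D'$, shows that $F'f-fF$ is compact. Hence the
compressions of $F$ and $F'$ to the $L^2$ forms on $U$ differ by a locally
compact operator. All of this is compatible with $\varepsilon$ and $\Gamma$.
\end{proof}

If $P$ is a closed oriented smooth Riemannian manifold, then the product metric
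on $X\times P$ is admissible, $H(X\times P)=H(X)\otimes H(P)$, and
\begin{equation}\label{equ.product}
D_{X\times P}=D_X\otimes1+\varepsilon_X\otimes D_P.
\end{equation}
Here and in the next two proofs, the operators $D$ act on all forms. To justify
\eqref{equ.product}, note that the two sides agree on the tensor products of the
eigenspaces of $D_X^2$ and $D_P^2$. These are finite-dimensional invariant
subspaces with dense span, so the right hand side is essentially self-adjoint on
that span.

\begin{prop}\label{prop.bordism}
If a closed $n$-dimensional Witt space $X$ is the boundary of a compact Witt
space $W$, then $[D_X]$ maps to zero in $\ku_n(W)$.
\end{prop}
\begin{proof}
We first show that
\begin{equation}\label{equ.circle}
e(X\times S^1)=\pm[D_X]\times[S^1],
\end{equation}
where $[S^1]\in\K_1(S^1)$ is the generator given by $-i\partial_\theta$. Write a
form on $X\times S^1$ as $\omega=\alpha+\alpha'\wedge d\theta$, with
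$\alpha,\alpha'\in L^2(S^1;H(X))$. Let $D_X$ and $\Gamma_X$ act on the two
components separately. The operator $c=c(d\theta)$ interchanges the components,
anticommutes with $D_X$, and has $c^2=-1$. Equation \eqref{equ.product} reads
$D=D_X+c\,\partial_\theta$.

Suppose that $n$ is even. Then $\Gamma=i\Gamma_Xc$. The map
$\omega\mapsto\sqrt2\,\alpha$ identifies $\{\Gamma=1\}$ unitarily with
$L^2(S^1;H(X))$. On this subspace $c=-i\Gamma_X$, so $D$ becomes
$D_X+\Gamma_X(-i\partial_\theta)$. This is the standard representative of the
external product of an even and an odd class.

Suppose that $n$ is odd. Then $\Gamma=\Gamma_Xc$. The space
$\{\varepsilon\Gamma=1\}$ is the sum of the subspaces
$H^\pm=\{\varepsilon=\Gamma=\pm1\}$, and $c$ maps $H^+$ unitarily onto $H^-$. For
$\omega\in H^+$ we have $c\omega=\Gamma_X\omega$, and thus
\[ c^{-1}D\omega=(\partial_\theta+D_Xc)\omega
   =(\partial_\theta+D_X\Gamma_X)\omega. \]
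The map $\omega\mapsto\sqrt2\,\alpha$ identifies $H^+$ with the $L^2$ functions on
$S^1$ that take values in the even forms on $X$. The unitary
$\alpha\mapsto(\alpha+\Gamma_X\alpha)/\sqrt2$ intertwines $D_X\Gamma_X$ on even
forms with $D_X$ on $\{\Gamma_X=1\}$. We arrive at $\partial_\theta$ plus the odd
signature operator of $X$, which represents the external product of two odd
classes. All identifications commute with functions, so \eqref{equ.circle} is
proved.

Give the double of $W$ an admissible metric which is a product on an open collar
$X\times(0,1)\subset W$. The class $e$ of the double restricts to a class in the
K-homology of $C_0(W-X)$, that is, to $e_W\in\K_{n+1}(W,X)$. By Lemma
\ref{lem.local} and \eqref{equ.circle}, the restriction of $e_W$ to the open
collar is the suspension of $\pm[D_X]$. The boundary map
$\K_{n+1}(W,X)\to\K_n(X)$ is restriction to the collar followed by desuspension.
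Hence $\partial e_W=\pm[D_X]$, and by exactness $[D_X]$ maps to zero in
$\K_n(W)$. Finally, $\ku_n(W)=\K_n(W)$ by Lemma \ref{lem.connective}.
\end{proof}

\begin{prop}\label{prop.cptwo}
The projection $\pr:X\times\CC P^2\to X$ satisfies
\[ \pr_*[D_{X\times\CC P^2}]=\beta^2[D_X]\in\ku_{n+4}(X). \]
\end{prop}
\begin{proof}
By Lemma \ref{lem.connective}, we may work in periodic K-homology. Put
$P=\CC P^2$. Then $\Gamma=\Gamma_X\otimes\Gamma_P$. The decomposition
$H(P)=\ker D_P\oplus(\ker D_P)^\perp$ splits the operator \eqref{equ.product}
into two Kasparov modules over $C(X)$.

On the first summand the operator is $D_X\otimes1$. An eigenline of $\Gamma_P$ in
$\ker D_P$ with eigenvalue $\pm1$ contributes $\pm[D_X]$. For odd $n$, this
uses that $\varepsilon_X$ intertwines $D_X$ on $\{\Gamma_X=-1\}$ with $-D_X$ on
$\{\Gamma_X=1\}$. As $P$ has signature $1$, the contributions add up to $[D_X]$.

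On the second summand consider the self-adjoint involution
\[ R=\varepsilon_X\otimes i\,\varepsilon_PD_P|D_P|^{-1}. \]
It commutes with $C(X)$ and anticommutes with $D$. It anticommutes with $\Gamma$
if $n$ is even, and commutes with $\Gamma$ if $n$ is odd. Thus
$F\cos t+R\sin t$, $0\leq t\leq\pi/2$, is a homotopy to a degenerate module.

This proves the formula up to a sign, which stems from the passage to the
$\Z$-grading and depends only on $n$. For $X=S^n$, Theorem \ref{thm.smooth} shows
that $\tau_*$ sends both sides to $2^{m+2}b^2[S^n]_\LL$, an element of infinite
order. So the sign is $+$.
\end{proof}

\section{The Integral Comparison for Witt Spaces}
\label{sec.witt}

The signature class is additive under disjoint union. By Proposition
\ref{prop.bordism}, it therefore defines homomorphisms
\[ s_n:\Omega^\Witt_n(Y)\longrightarrow\ku_n(Y),\qquad
   s_n[f:X\to Y]=f_*[D_X], \]
natural in the finite simplicial complex $Y$. Put
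\[ \delta_n=\tau_*s_n-2^{\fl n}\sigma_*:
   \Omega^\Witt_n(Y)\longrightarrow\LC_n(Y). \]
By Theorem \ref{thm.smooth} and Lemma \ref{lem.metric}, $\delta_n$ vanishes on
the image of $\Omega^\SO_n(Y)$. We call the elements of this image \emph{smooth}.
The maps $s_n$ commute with suspension only up to factors of $2$. They do not
form a transformation of homology theories, so $\delta_n$ cannot be studied on
coefficients alone. We treat the odd primes and the prime $2$ separately.

\begin{prop}\label{prop.odd}
The homomorphism $\delta_n\otimes\Z[\hf]$ is zero.
\end{prop}
\begin{proof}
Let $z\in\Omega^\Witt_n(Y)$. Using Proposition \ref{prop.cptwo}, Equation
\eqref{equ.taubeta} and the multiplicativity of $\tau$ and $\sigma$, we find
\[ \delta_{n+4}(z\cdot[\CC P^2])
   =\tau_*(\beta^2s_n(z))-2^{\fl n+2}b^2\sigma_*(z)=4b^2\,\delta_n(z). \]
Once $2$ and $[\CC P^2]$ are inverted, the map
$\Omega^\SO_*(Y)\to\Omega^\Witt_*(Y)$ is surjective. This consequence of the
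theorems of Sullivan and Siegel is due to Banagl, Cappell and Shaneson
\cite[Prop.~2]{bcs}, see also \cite[Section 5]{banagl}. Thus
$2^az\cdot[\CC P^2]^k$ is smooth for suitable $a,k\geq0$. It follows that
$2^a4^kb^{2k}\delta_n(z)=0$, and $b$ is invertible.
\end{proof}

Siegel \cite{siegel} computed the coefficients of Witt bordism. They are $\Z$ in
degree $0$, the Witt group $W(\Q)$ in degrees $4k>0$, and zero otherwise. The
class of $\CC P^{2k}$ and the signature split the Witt group as
\[ W(\Q)=\Z\oplus T,\qquad T\cong\bigoplus_{p\text{ prime}}W(\mathbb{F}_p). \]
Each $W(\mathbb{F}_p)$ has order $2$ or $4$, so $4T=0$.

\begin{lemma}\label{lem.decompose}
Let $Y'$ be the $(n-4)$-skeleton of $Y$. After localization at $2$, every element
of $\Omega^\Witt_n(Y)$ is the sum of a smooth element and the image of an element
$z'\in\Omega^\Witt_n(Y')$ with $4z'=0$.
\end{lemma}
\begin{proof}
Localize all spectra at $2$. Then $\MSO$ and $\MWITT$ are wedges of
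Eilenberg-MacLane spectra. So there are morphisms
\[ a_k:\Sigma^{4k}H\Z_{(2)}\to\MSO\quad(k\geq0),\qquad
   t_k:\Sigma^{4k}HT\to\MWITT\quad(k\geq1) \]
which induce on $\pi_{4k}$ the map $1\mapsto[\CC P^{2k}]$ and the inclusion of
$T$, respectively. Together they define a morphism
\[ \bigvee_{k\geq0}\Sigma^{4k}H\Z_{(2)}\ \vee\ \bigvee_{k\geq1}\Sigma^{4k}HT
   \longrightarrow\MWITT. \]
By Siegel's calculation it is an isomorphism on homotopy groups, hence an
equivalence. The first wedge contributes smooth elements. The second contributes
$\bigoplus_{k\geq1}H_{n-4k}(Y;T)$. This group is a quotient of
$\bigoplus_{k\geq1}H_{n-4k}(Y';T)$, which is annihilated by $4$.
\end{proof}

\begin{prop}\label{prop.two}
The homomorphism $\delta_n\otimes\Z_{(2)}$ is zero.
\end{prop}
\begin{proof}
Localize all groups at $2$. By Lemma \ref{lem.decompose} and naturality, it
suffices to show that $\delta_n(z')=0$ whenever $z'\in\Omega^\Witt_n(Y')$,
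$\dim Y'\leq n-4$ and $4z'=0$. If $n<4$, then $Y'$ is empty. If $n\geq4$, then
$4$ divides $2^{\fl n}$, so that
\[ 2^{\fl n}\sigma_*(z')=0. \]
By Lemma \ref{lem.connective}, both $\ku_{n-4}(Y')$ and $\ku_n(Y')$ agree with the
periodic groups. Multiplication by $\beta^2$ is therefore an isomorphism between
them. Write $s_n(z')=\beta^2y$ with $y\in\ku_{n-4}(Y')$. From $4z'=0$ we obtain
$4y=0$. Since $\tau$ is multiplicative,
\[ \tau_*s_n(z')=(2b)^2\,\tau_*(y)=b^2\,\tau_*(4y)=0. \]
Both terms of $\delta_n(z')$ thus vanish.
\end{proof}

\begin{thm}\label{thm.witt}
Every closed $n$-dimensional PL Witt space $X$ satisfies
\[ \tau_*[D_X]=2^{\fl n}\,[X]_\LL\in\LC_n(X). \]
\end{thm}
\begin{proof}
The difference of the two sides is $\delta_n[\id_X]$. It vanishes away from $2$ by
Proposition \ref{prop.odd}, and at $2$ by Proposition \ref{prop.two}.
\end{proof}

\begin{remark}
Banagl's equivalence $\kappa:\KO[\hf]\simeq\LR[\hf]$ is the real version of $\tau$
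composed with the inverse of the Adams operation $\psi^2$. It carries the
Siegel-Sullivan orientation $\Delta(X)$ to the L-homology orientation
\cite[Sections 2 and 5]{banagl}. After inverting $2$, Theorem \ref{thm.witt}
therefore says that $2^{-\fl n}[D_X]$ is the complexification of
$(\psi^2)^{-1}\Delta(X)$. This is the formula that Albin, Banagl and Piazza
\cite{abp} obtain for smoothly stratified Witt spaces with wedge metrics.
\end{remark}

\section{The Kernel of the L-Theoretic Assembly Map}
\label{sec.assembly}

The ring $\pi_*\LC$ is a free $\pi_*\LR$-module with basis $1,b$. Hence
$\LC\simeq\LR\vee\Sigma^2\LR$, and $\LR_*(Y)\to\LC_*(Y)$ is split injective for
every $Y$. In this section we regard $[M]_\LL$ as an element of $\LR_n(M)$.

For a group $\pi$, consider the assembly maps
\[ \mu:\K_*(B\pi)\to\K_*(C^*_r\pi),\qquad A:\LR_*(B\pi)\to L_*(\R\pi), \]
and their quadratic counterpart $A^q:\LL^q(\Z)_*(B\pi)\to L^q_*(\Z\pi)$. Let $M$
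be a closed oriented smooth $n$-manifold with a map $f:M\to B\pi$. Then
$Af_*[M]_\LL$ is the symmetric signature of $M$ over $\R\pi$ \cite{ranicki}. We
use the theorem of Mishchenko and Kasparov, in the form proved for both parities
by Higson and Roe \cite{hrsurgery}: \emph{there is a homomorphism
$L_n(\R\pi)\to\K_n(C^*_r\pi)$ that sends the symmetric signature of every such
$M$ to its index class $\mu f_*[D_M]$.}

\begin{thm}\label{thm.assembly}
Suppose that $B\pi$ is a finite complex of dimension $d$ and that $\mu$ is
injective. Then
\[ 2^{\lceil d/2\rceil}\ker A=0\qquad\text{and}\qquad
   2^{\lceil d/2\rceil+3}\ker A^q=0. \]
\end{thm}
\begin{proof}
Consider first a smooth $f:M\to B\pi$ with $n=\dim M\geq d-2$ and
$Af_*[M]_\LL=0$. Its index class vanishes, so $f_*[D_M]=0$ in $\K_n(B\pi)$. By
Lemma \ref{lem.connective}, the same is true in $\ku_n(B\pi)$. Theorem
\ref{thm.smooth} gives
\begin{equation}\label{equ.kill}
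2^{\fl n}f_*[M]_\LL=0.
\end{equation}

Now let $z\in\ker A$ be homogeneous. The kernel is stable under multiplication by
$x^{\pm1}$. Sullivan's Conner-Floyd theorem \cite{sullivan}, transported by the
equivalence $\kappa$ of \cite[Section 3]{banagl}, shows that $2^ax^kz$ is of the
form $f_*[M]_\LL$ for suitable $a$ and arbitrarily large $k$. By
\eqref{equ.kill}, the order of $z$ is a power of $2$.

By periodicity, we may assume that the degree $n$ of $z$ satisfies
$d-2\leq n\leq d+1$. The morphisms $a_k$ from the proof of Lemma
\ref{lem.decompose} exhibit the composite
\[ \bigvee_{k\geq0}\Sigma^{4k}H\Z_{(2)}\longrightarrow\MSO_{(2)}
   \longrightarrow\LR_{(2)} \]
as a connective cover. Its cofiber has homotopy only in degrees $\leq-4$. Since
$d<n+4$, the map $\Omega^\SO_n(B\pi)\to\LR_n(B\pi)$ is thus surjective at $2$.
Hence an odd multiple of $z$ equals $f_*[M]_\LL$ with $\dim M=n$, or is zero if
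$n<0$. Equation \eqref{equ.kill} and $\fl n\leq\lceil d/2\rceil$ yield
$2^{\lceil d/2\rceil}z=0$.

The morphism $\LL^q(\Z)\to\LR$ is compatible with assembly. It is a morphism of
modules over $\LL(\Z)$, and hence over $\MSO$. On homotopy groups it is
multiplication by $8$ in degrees $4k$ and kills the Arf invariants in degrees
$4k+2$. Its fiber $E$ is therefore a wedge of Eilenberg-MacLane spectra on groups
$\Z/8$ and $\Z/2$, so that $8E_*(B\pi)=0$. If $z\in\ker A^q$, then
$2^{\lceil d/2\rceil}z$ maps to zero in $\LR_*(B\pi)$ by the first part. It thus
comes from $E_*(B\pi)$ and is annihilated by $8$.
\end{proof}

The map $\mu$ is injective whenever $\pi$ embeds coarsely into Hilbert space, by
Skandalis, Tu and Yu \cite{sty}. Theorem \ref{thm.assembly} thus applies to every
such group with a finite classifying space.

\end{document}
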